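\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Def]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\Hf}{\mathscr{H}^{\mathrm{f}}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Proj}{\mathscr{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\bm}{\mathbf{m}}
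\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[Exactly Positive Entangled States of Causal Fermion Systems]{Exactly Positive Entangled Quantum States of Causal Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to Finster, Kamran and Reintjes, the localized refined pre-state of a causal fermion system is positive to leading order in the inverse dimension $1/N$ and in the regularization length. It is shown that this statement needs an additional hypothesis, and that positivity can fail even as $N\to\infty$. From the same weight and the same insertions, a modified functional is constructed which is exactly positive for every dimension, regularization and coupling. Its distance from the pre-state is estimated without any asymptotic expansion. Over a fixed model vacuum, every Fock vector with the given fermion number and a bounded boson number is realized exactly in the limit $N\to\infty$.
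\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview of Main Results}
In the {\em theory of causal fermion systems}, spacetime and matter are encoded in a measure on a set of finite-rank operators on a Hilbert space $\H$ (see Section~\ref{secprelim} or the textbook~\cite{intro}). A link to quantum field theory is made by associating to an interacting measure $\tilde\rho$ a linear functional on the algebra $\A$ of free fields of a vacuum measure $\rho$ (see~\cite{FK}). In order to capture entanglement, Finster, Kamran and Reintjes~\cite{FKR} singled out the {\em localized refined pre-state}, which up to normalization is
\begin{equation}\label{preintro}
\omega(\cdots) = \fint_\G d\U_< \fint_\G d\U_> \; e^{\alpha N\T(\U_<,\U_>)}\,(\cdots)\,.
\end{equation}
Here $\G\simeq \mathrm{U}(N)$ is the unitary group of $\H$, the functional $\T$ compares the two measures in a bounded region, and field operators on the left correspond to {\em insertions} on the right. Their main theorem~\cite[Theorem~6.8]{FKR} states that $\omega$ is positive to leading order in $1/N$ and in the regularization length $\varepsilon$. In~\cite[Section~7]{FKR} the pre-state is then identified with a density operator
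\begin{equation}\label{proposed}
\sum_a c_a\, \Big|\sum_{\beta}\Psi_{a\beta}\Big\ra\Big\la\sum_{\beta}\Psi_{a\beta}\Big|\,,
\end{equation}
where $a$ labels families of saddle points and $\beta$ the phases within a family. From this formula it is concluded that general entangled states can be described. The construction is taken up in~\cite{DFKR}.

Our objective is to remove both approximations from the positivity theorem. Ideally, $\omega$ itself would be positive for all $N$ and $\varepsilon$. This turns out to be false, but two changes to the construction make it true. We assemble the insertions into a Fock vector $\Xi(\U_<,\U_>)$, and we average this vector over $\U_>$ {\em before} taking expectation values. We call the result the {\em averaged state} $\hat\omega$. Our results are as follows.
\begin{itemize}[leftmargin=2.3em]
\item[(i)] {\em Exact positivity.} The functional $\hat\omega$ is a state for every $N$, $\varepsilon$ and $\alpha$, in any spin dimension, and with the full nonlinear insertions. Its trace distance from $\omega$ is bounded by three explicit error terms (Theorem~\ref{thmmain}). Two of them measure the approximations made in~\cite{FKR}. The third has no counterpart there and cannot be omitted. For an exact phase freedom of the saddle points, $\hat\omega$ tends to a density operator of the form~\eqref{proposed} (Theorem~\ref{thmlimit}).
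\item[(ii)] {\em General entangled states.} Fix the numbers of modes and of fermions and a bound on the number of bosons. Over one vacuum, every such Fock vector is the large-$N$ limit of $\hat\omega$ for a suitable $\tilde\rho$ (Theorem~\ref{thmreal}).
\item[(iii)] {\em The modification is necessary.} For one family of saddle points, the leading-order formula of~\cite{FKR} is positive if and only if the bosons are in a coherent state (Theorem~\ref{thmsaddle}). For arbitrary systems, positivity of $\omega$ for all normalizations of the volume rules out bosonic entanglement (Theorem~\ref{thmscale}). There are explicit systems in which the square of a field operator has a negative expectation value as $N\to\infty$ (Corollary~\ref{corneg}).
\end{itemize}

Let us be clear about the scope. Positivity is built into the definition of $\hat\omega$; the work lies in relating $\hat\omega$ to $\omega$ and in determining which states it produces. Theorems~\ref{thmsaddle}, \ref{thmscale} and~\ref{thmmain} make no assumption on the vacuum and include the Minkowski-type systems of~\cite{FKR}. The explicit systems, like the model example in~\cite[Section~5.2]{FKR}, consist of operators of rank one. They are not of Minkowski type, and their one-particle spaces are prescribed rather than derived from surface layer integrals. We do not prove a realization theorem over the Minkowski vacuum.

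Several ideas come from elsewhere. That the phases of the saddle points should carry the components of a Fock vector is the proposal of~\cite{FKR}. The bosonic part of~\eqref{preintro} is a positive $P$-representation in the sense of Drummond and Gardiner~\cite{DG}. Theorem~\ref{thmscale} is related to the study of rescaled phase space distributions in~\cite{BW,ISS,Kiesel}. Obtaining positivity from two conditionally independent copies is a standard device for the Gibbs sampler~\cite{LWK}, and representing polynomials by cycles in a graph is familiar from algebraic complexity~\cite{Valiant}.

After the preliminaries (Section~\ref{secprelim}), we analyze the obstructions to positivity of the pre-state (Section~\ref{secobstruct}). Section~\ref{secstate} introduces the averaged state and computes its limit, and Section~\ref{secreal} realizes entangled states. Appendix~\ref{appA} extends the measures used there to critical measures.

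\section{Preliminaries}\label{secprelim}
\subsection{Causal Fermion Systems in a Bounded Region}
Let $\dim\H=N$, and let $n$ be the spin dimension. A causal fermion system is given by a measure on the set of symmetric operators on $\H$ with at most $n$ positive and at most $n$ negative eigenvalues. For such an operator $x$ and any operator $Y$, we denote the non-trivial eigenvalues of $xY$ by $\lambda_1,\ldots,\lambda_{2n}$ and set
\[ |xY|=\sum_j|\lambda_j|\,,\qquad \L(x,Y)=\frac{1}{4n}\sum_{j,k}\big(|\lambda_j|-|\lambda_k|\big)^2+\kappa\,|xY|^2 \]
with a fixed $\kappa\ge0$. Every spacetime point can be written as $y=-\Psi(y)^*\Psi(y)$, where $\Psi$ is the wave evaluation operator.

We denote by $\rho_-$ and $\rho_+$ the restrictions of $\rho$ to the parts of the laboratory region $V$ before and after a given time, and similarly for $\tilde\rho$. These four measures are finite and compactly supported. We set
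\begin{align*}
\T(\U_<,\U_>)&=\Big(\int d\tilde\rho_-(x)\!\int d\rho_-(y)+\int d\tilde\rho_+(x)\!\int d\rho_+(y)\Big)\,\big|x\,\U_>y\,\U_<^{-1}\big|^2\,,\\
\gamma(\U_<,\U_>)&=\Big(\int d\tilde\rho_-(x)\!\int d\rho_+(y)-\int d\tilde\rho_+(x)\!\int d\rho_-(y)\Big)\,\L\big(x,\U_>y\,\U_<^{-1}\big)\,.
\end{align*}
As $xY$ and $xY^*$ have complex conjugate eigenvalues, both functions are symmetric. Normalized Haar integrals are written as $\fint$. By $\E$ we denote the expectation for the probability measure on $\G\times\G$ whose Haar density is proportional to $e^{\alpha N\T}$, and by $\|\cdot\|_2$ the corresponding $L^2$-norm. For a function $F$ of two unitary operators we write
\[ F^>=F(\U_<,\U_>)\,,\qquad F^<=F(\U_>,\U_<)\,. \]
Our general results use only that $\T$ is symmetric and continuous, so that the cutoff function of~\cite[Section~6.2]{FKR} may be included.

\subsection{Fock Spaces and Coherent Vectors}
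Let $\h$ be the Hilbert space of holomorphic linearized fields and $\K$ that of wave functions. We work with finitely many modes and choose orthonormal bases $z_1,\ldots,z_d$ and $\phi_1,\ldots,\phi_D$ (finiteness plays no role in Section~\ref{secstate}). The field algebra $\A$ acts on $\Fock=\Fock^{\mathrm b}\otimes\Fock^{\mathrm f}$. In multi-index notation, it is spanned by the normally ordered products $a^{\dagger\bm}a^{\bn}B$, where $[a_\mu,a_\nu^\dagger]=\delta_{\mu\nu}$ and $B$ is any operator on $\Fock^{\mathrm f}$. A functional is {\em positive} if it is non-negative on all elements $X^*X$. For a positive functional $\omega$, the Schwarz inequality gives
\begin{equation}\label{null}
\omega(Y^*Y)=0\quad\Longrightarrow\quad\omega(XY)=0\ \text{ for all }X\in\A\,.
\end{equation}

The normalized coherent vectors $E(\xi)=e^{-|\xi|^2/2}\sum_\bn \xi^\bn\,|\bn\ra/\sqrt{\bn!}$ with $\xi\in\C^d$ are never orthogonal, and
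\begin{equation}\label{symbol}
\la E(\xi')\,|\,a^{\dagger\bm}a^\bn E(\xi)\ra=\overline{\xi'}^{\,\bm}\,\xi^\bn\,\la E(\xi')|E(\xi)\ra\,.
\end{equation}
Let $\Num=\sum_\mu a_\mu^\dagger a_\mu$, and let $\D\subset\Fock$ be the domain of $2^\Num$ with the norm $\|2^\Num\cdot\|$. Every $X\in\A$ is bounded from $\D$ to $\Fock$. By density of the finite-particle vectors, $\la\chi|X^*X\chi\ra=\|X\chi\|^2$ for all $\chi\in\D$. Since $2^\Num E(\xi)=e^{3|\xi|^2/2}E(2\xi)$, coherent vectors depend continuously on $\xi$ in this norm.

\subsection{The Localized Refined Pre-State}
For a variation $\delta\Psi$ of the vacuum wave evaluation operator, the ket derivative $D^>\gamma$ is obtained by varying $y$ in the direction $-\delta\Psi(y)^*\Psi(y)$, and the bra derivative $D^<\gamma$ by varying in the adjoint direction. For bosonic fields these derivatives are extended complex linearly. Moreover, one fixes a subspace $\Hf\subset\H$ with orthonormal basis $e_1,\ldots,e_f$. The {\em insertions} of~\cite[Section~6.6]{FKR} are the functions $\zeta\in\C^d$ and $\Phi\in\Fock^{\mathrm f}$ of $(\U_<,\U_>)$ given by
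\[ \zeta_\mu=D^>_{\overline{z}_\mu}\gamma\,,\qquad \la\phi|\psi_\ell\ra=D^>_{|e_\ell\ra\overline\phi}\,\gamma\quad(\phi\in\K)\,,\qquad \Phi=\psi_1\wedge\cdots\wedge\psi_f\,. \]
The second derivative is the part anti-linear in $\phi$ for the variation $\delta\Psi(y)=\phi(y)\la e_\ell|$. The bra insertions arise by interchanging the unitary operators and taking complex conjugates.

{\em Throughout, we assume that $\zeta$ and $\Phi$ exist and are bounded and measurable.} This holds whenever $\gamma$ is continuously differentiable in the directions considered. The pre-state of~\cite[Definition~6.5]{FKR} is
\begin{equation}\label{pre}
\omega\big(a^{\dagger\bm}a^\bn B\big)=\frac1Z\,\E\Big[\overline{\zeta^<}^{\,\bm}\,(\zeta^>)^\bn\,\la\Phi^<|B\,\Phi^>\ra\Big]\,,\qquad Z=\E\,\la\Phi^<|\Phi^>\ra\,;
\end{equation}
it is defined if $Z\neq0$. We introduce the Fock vector
\[ \Xi=E(\zeta)\otimes\Phi\,. \]
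By~\eqref{symbol}, $\omega(X)=\tr(\sigma X)$ for the trace class operator
\begin{equation}\label{sigma}
\sigma=\frac1Z\;\E\bigg[\frac{|\Xi^>\ra\la\Xi^<|}{\la E(\zeta^<)|E(\zeta^>)\ra}\bigg]\,.
\end{equation}
The denominator, which is absent from~\eqref{proposed}, is the source of the bosonic obstructions below.

\subsection{Points of Rank One}
Let $\pi_u=|u\ra\la u|$ for a unit vector $u$. If $x=\pi_v$, then
\[ |xY|=|\la v|Yv\ra|\,,\qquad \L(x,Y)=c\,|\la v|Yv\ra|^2\qquad\text{with}\quad c=1-\tfrac1{2n}+\kappa>0\,. \]
The ket variations of $y=\pi_u$ are the operators $|\eta\ra\la u|$ with $\eta\in\H$, and
\begin{equation}\label{rankone}
D^>\L\big(\pi_v,\U_>\pi_u\,\U_<^{-1}\big)=2c\,\re\Big(|\la v|\U_<u\ra|^2\;\overline{\la v|\U_>u\ra}\;\la v|\U_>\eta\ra\Big)\,.
\end{equation}
We write the value of a wave function at $y$ as $\phi(y)\,u$ with $\phi(y)\in\C$. The fermionic variation then corresponds to $\eta=\overline{\phi(y)}\,e_\ell$.

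\section{Obstructions to Positivity of the Pre-State}\label{secobstruct}
\subsection{The Saddle Point Formula}
The leading-order formula~\cite[Theorem~6.7]{FKR} can be written as
\begin{equation}\label{saddle}
\omega\big(a^{\dagger\bm}a^\bn B\big)=\sum_a c_a\,\la\Phi^a_\bm|B\,\Phi^a_\bn\ra\,,\qquad \Phi^a_\bn=\sum_{\beta\in\mathfrak T_a}\zeta(a,\beta)^\bn\,\Phi(a,\beta)\,,
\end{equation}
with $c_a\geq0$ and $\omega(1)=1$. For a continuous family $\mathfrak T_a$ of phases, the last sum is an integral. We now determine when this functional is positive.

\begin{Thm}\label{thmsaddle}
Let $\omega$ be given by~\eqref{saddle}.
\begin{itemize}[leftmargin=2em]
\item[{\rm(i)}] Suppose that there is only one family, and absorb $c_a$ into $\Phi_\bn=\Phi^a_\bn$. Then $\omega$ is positive if and only if $\Phi_\bn=\xi^\bn\Phi_0$ for some $\xi\in\C^d$ and all $\bn$. In this case, $\omega$ is the vector state of $E(\xi)\otimes\Phi_0$.
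\item[{\rm(ii)}] Suppose that all sums are finite. Let $\xi^1,\ldots,\xi^p$ be the distinct values of $\zeta$, and let $\Phi_{aj}$ be the sum of the $\Phi(a,\beta)$ with $\zeta(a,\beta)=\xi^j$. Then $\omega$ is positive if and only if the block matrix
\[ Q_{jk}=\frac{1}{\la E(\xi^k)|E(\xi^j)\ra}\sum_a c_a\,|\Phi_{aj}\ra\la\Phi_{ak}| \]
is positive semi-definite.
\end{itemize}
\end{Thm}

Before the proof, we give the simplest case in which positivity fails.

\begin{Example}\label{extwo}
Take one bosonic mode and one family with two phases, for which $\zeta=\pm i$ and $\Phi$ is the same. Then $\omega(a^\dagger a)=0$ and $\omega(a^2)=\omega(a^{\dagger2})=-1$. Hence
\[ \omega\big((a+a^\dagger)^2\big)=-1\,. \]
Thus~\cite[Theorem~6.8]{FKR} does not follow from~\eqref{saddle}. Its proof assumes that, after normally ordering $X^*X$, the factors originating from $X$ depend only on the ket phase. However, an uncontracted creation operator in $X$ produces a {\em bra} insertion. The argument is valid if $X$ contains no bosonic creation operators.
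\end{Example}

\begin{proof}[Proof of Theorem~\ref{thmsaddle}]
(i) Sufficiency follows from~\eqref{symbol}. Conversely, let $\omega$ be positive. The projection $P=1-|\Phi_0\ra\la\Phi_0|$ satisfies $\omega(P^*P)=0$. By~\eqref{null},
\[ \|P\Phi_\bn\|^2=\omega\big(a^{\dagger\bn}a^\bn P\big)=0\,, \]
so that $\Phi_\bn=\omega(a^\bn)\,\Phi_0$. Setting $\xi_\mu=\omega(a_\mu)$, it follows that $\omega(a_\mu^\dagger a_\mu)=|\xi_\mu|^2$. Therefore~\eqref{null} applies to $Y=a_\mu-\xi_\mu$ and gives $\omega(a^\bn a_\mu)=\xi_\mu\,\omega(a^\bn)$. Induction yields $\omega(a^\bn)=\xi^\bn$.

(ii) By~\eqref{symbol}, $\omega$ is represented by $\sum_{j,k}|E(\xi^j)\ra\la E(\xi^k)|\otimes Q_{jk}$, which is a positive operator if $Q\geq0$. For the converse, choose polynomials $L_j$ with $L_j(\xi^k)=\delta_{jk}$. The vectors $(a^\dagger-\overline\xi)^\bn E(\xi)/\sqrt{\bn!}$ form an orthonormal basis, being the image of the vectors $|\bn\ra$ under a Weyl operator. Hence there are polynomials $P_j$ for which $P_j(a^\dagger)E(\xi^j)$ is arbitrarily close to $|0\ra$. Given $\chi_1,\ldots,\chi_p\in\Fock^{\mathrm f}$ and a unit vector $\chi$, put
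\[ X=\sum_jP_j(a^\dagger)\,L_j(a)\otimes|\chi\ra\la\chi_j|\,. \]
Then $\omega(X^*X)$ is arbitrarily close to $\sum_{j,k}\la\chi_j|Q_{jk}\chi_k\ra$, which must therefore be non-negative.
\end{proof}

\subsection{Why General Positivity Excludes Bosonic Entanglement}
The next argument needs no saddle points. For $s>0$ we replace $(\tilde\rho,\alpha)$ by $(s\tilde\rho,\alpha/s)$. This merely changes the unit of volume, and it preserves the properties of being critical, minimizing or of Minkowski type. The expectation $\E$ is unchanged, $\zeta$ is multiplied by $s$, and $\Phi$ is multiplied by a constant which drops out of~\eqref{pre}. Thus $\omega$ becomes
\begin{equation}\label{omegas}
\omega_s\big(a^{\dagger\bm}a^\bn B\big)=s^{|\bm|+|\bn|}\;\omega\big(a^{\dagger\bm}a^\bn B\big)\,.
\end{equation}
If the two volumes are to remain equal, one may use $(s\rho,s\tilde\rho,\alpha/s^2)$ instead. Then $\gamma$ and the surface layer integral defining the scalar product on $\h$ are both multiplied by $s^2$, which in orthonormal bases again gives~\eqref{omegas}.

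\begin{Thm}\label{thmscale}
Let $\omega$ be a linear functional on $\A$ with $\omega(1)=1$, and suppose that $\omega_s$ is positive for an unbounded set of $s>0$. Then
\begin{equation}\label{poisson}
\omega(\Num^2)-\omega(\Num)^2\geq\omega(\Num)\,.
\end{equation}
If in addition $|\omega(a^{\dagger\bm}a^\bn B)|\leq C R^{|\bm|+|\bn|}\|B\|$ for some constants $C,R$, as is the case for~\eqref{pre}, then $\omega$ has the density operator
\begin{equation}\label{classical}
\int_{\C^d}|E(\xi)\ra\la E(\xi)|\otimes d\mathsf m(\xi)\,,
\end{equation}
where $\mathsf m$ is a compactly supported measure with values in the positive operators on $\Fock^{\mathrm f}$. Conversely, for a state of the form~\eqref{classical}, all $\omega_s$ are positive.
\end{Thm}

The state~\eqref{classical} has no entanglement between bosonic modes, nor between bosons and fermions. Moreover, \eqref{poisson} needs no growth condition, and~\eqref{omegas} commutes with pointwise limits. Hence, whatever limiting case is considered, a positivity theorem for the pre-state which holds for every unit of volume implies~\eqref{poisson}. The two-boson singlet of~\cite[Example~3.1]{FKR} violates this inequality, because its boson number has mean two and variance zero.

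\begin{proof}
On the polynomials in commuting variables $\xi,\overline\xi$ with coefficients acting on $\Fock^{\mathrm f}$, we define $\Lambda(\overline\xi^{\,\bm}\xi^\bn B)=\omega(a^{\dagger\bm}a^\bn B)$. For a polynomial $P$, let $X_s$ be the normally ordered operator obtained by substituting $a/s$ for $\xi$ and $a^\dagger/s$ for $\overline\xi$. When $X_s^*X_s$ is normally ordered, each commutator removes two field operators. Therefore
\[ \omega_s(X_s^*X_s)=\Lambda(P^*P)+O(s^{-2})\,, \]
and $\Lambda$ is positive. In particular, $\Lambda(|\xi|^4)\geq\Lambda(|\xi|^2)^2$. This is~\eqref{poisson}, because $\omega(\Num)=\Lambda(|\xi|^2)$ and $\omega(\Num^2)=\Lambda(|\xi|^4+|\xi|^2)$.

Now assume the growth condition. The non-negative numbers $m_k=\Lambda(|\xi|^{2k}P^*P)$ satisfy $m_k\leq C_P(dR^2)^k$ and, by the Schwarz inequality, $m_k^2\leq m_0\,m_{2k}$. Iterating the last inequality gives $m_1\leq dR^2\,m_0$. Consider the Hilbert space obtained from the semi-definite form $\Lambda(P^*P')$. On it, the multiplications by $\xi_1,\ldots,\xi_d$ are therefore commuting bounded normal operators, which also commute with all $B$. Let $\mathsf E$ be their joint spectral measure. For every Borel set $W$, the functional $B\mapsto\la1|\mathsf E(W)B\,1\ra$ is positive, and thus of the form $\tr(\mathsf m(W)B)$ with $\mathsf m(W)\geq0$. The spectral theorem and~\eqref{symbol} give~\eqref{classical}. Finally, passing from $\omega$ to $\omega_s$ replaces $E(\xi)$ in~\eqref{classical} by $E(s\xi)$.
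\end{proof}

\subsection{A Fermionic Example}
Deleting the denominator in~\eqref{sigma} does not suffice for exact positivity, as the following example without bosons shows.

\begin{Example}\label{exfermi}
Let $N\geq3$ and $\alpha$ be arbitrary. Choose unit vectors $u_0,u_1,u_2$ with $u_1,u_2\perp u_0$ and $\la u_1|u_2\ra=1/\sqrt2$, and set
\[ \rho_-=\delta_{\pi_{u_1}}+\delta_{\pi_{u_2}}\,,\qquad\rho_+=\tilde\rho_+=\delta_{\pi_{u_0}}\,,\qquad\tilde\rho_-=0\,. \]
Let $\K=\C^2$ be the wave functions supported on the two past points, $f=1$ and $e_1=\sqrt2\,u_2-u_1$. With $v=\U_<^{-1}u_0$ and $w=\U_>^{-1}u_0$, formula~\eqref{rankone} gives
\[ \T=|\la u_0|v\ra|^2\,|\la u_0|w\ra|^2\,,\qquad \psi_1(\pi_{u_k})=-c\,|\la u_k|v\ra|^2\,\la u_k|w\ra\,\la w|e_1\ra\,. \]
The expectation $\E$ is invariant under separate unitary rotations of $v$ and $w$ in the span of $u_1,u_2$. For $v$ uniform on the unit sphere of $\C^2$, the mean of $\pi_v\otimes\pi_v$ is one third of the projection to the symmetric tensors. With $p_k=\la u_k|e_1\ra$, it follows that $Z\sigma_{kl}$ is a fixed positive multiple of
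\[ \big(p_l+\la u_k|u_l\ra\,p_k\big)\big(p_k+\la u_k|u_l\ra\,p_l\big)\,. \]
Since $p_1=0$ and $p_2=1/\sqrt2$, we obtain
\[ \sigma=\begin{pmatrix}0&1/\sqrt{32}\\ 1/\sqrt{32}&1\end{pmatrix}\qquad\text{for all $N$ and $\alpha$}\,. \]
This matrix has a negative eigenvalue. For given $N$ and $\alpha$, this persists by continuity if $\tilde\rho_-$ is a small measure on rank-one projections.
\end{Example}

\section{The Averaged State}\label{secstate}
\subsection{Exact Positivity}
We keep the weight and the insertions, but change the way in which they are combined.

\begin{Def}\label{defstate}
For $\U\in\G$ we set
\[ \Theta(\U)=\frac{\fint_\G e^{\alpha N\T(\U,\U')}\;\Xi(\U,\U')\,d\U'}{\fint_\G e^{\alpha N\T(\U,\U')}\,d\U'}\,,\qquad\hat Z=\E\,\|\Theta(\U_<)\|^2\,. \]
If $\hat Z\neq0$, the {\bf averaged state} and its density operator are
\[ \hat\omega(X)=\frac1{\hat Z}\,\E\,\big\la\Theta(\U_<)\,\big|\,X\,\Theta(\U_<)\big\ra\,,\qquad\hat\sigma=\frac1{\hat Z}\,\E\,|\Theta(\U_<)\ra\la\Theta(\U_<)|\,. \]
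\end{Def}

Written out, $\hat\omega$ is a triple group integral in which bra and ket are coupled to a common third unitary operator. In order to compare it with the pre-state, we introduce
\begin{align*}
\delta_1&=\big\|\,\Xi^>-\E[\,\Xi^>\,|\,\U_>]\,\big\|_2\,,\qquad\qquad\delta_2=\big\|\Theta(\U_>)-\Theta(\U_<)\big\|_2\,,\\
\delta_3&=\E\Big[\,\big|\la E(\zeta^<)|E(\zeta^>)\ra^{-1}-1\big|\;\|\Phi^<\|\,\|\Phi^>\|\Big]\,.
\end{align*}
The first number is the distance of the ket insertions from functions of $\U_>$ alone. The second is small if bra and ket lie in the same family of saddle points. These correspond to the two approximations leading to~\eqref{saddle}. The third number is small if the bosonic insertions of bra and ket nearly agree.

\begin{Thm}\label{thmmain}
For any two causal fermion systems, any $N$ and any $\alpha$ with $\hat Z\neq0$, the averaged state satisfies
\[ \hat\omega(1)=1\qquad\text{and}\qquad\hat\omega(X^*X)\geq0\quad\text{for all }X\in\A\,. \]
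If also $Z\neq0$, then in the trace norm
\begin{equation}\label{compare}
\|\sigma-\hat\sigma\|_1\leq\frac{2}{|Z|}\,\Big(\|\Phi\|_2\,(\delta_1+\delta_2)+\delta_3\Big)\,.
\end{equation}
In particular, the right side bounds the sum of the absolute values of the negative eigenvalues of $\sigma$.
\end{Thm}

\begin{proof}
The function $\Xi$ is bounded with values in $\D$, and hence so is $\Theta$. Therefore $\hat\omega$ is defined on all of $\A$, and $\hat Z\,\hat\omega(X^*X)=\E\|X\Theta(\U_<)\|^2\geq0$.

We define $F$ by $F(\U_>)=\E[\Xi^>|\U_>]$. The definition of $\Theta$ and the symmetry of $\T$ give
\[ \E[\Xi^>|\U_<]=\Theta(\U_<)\,,\qquad\E[\Xi^<|\U_>]=\Theta(\U_>)\,,\qquad\E[\Xi^<|\U_<]=F(\U_<)\,. \]
Conditioning on $\U_<$, respectively on $\U_>$, we obtain
\begin{gather*}
\E\,|\Xi^>\ra\la F(\U_<)|=\E\,|\Theta(\U_<)\ra\la F(\U_<)|=\E\,|\Theta(\U_<)\ra\la\Xi^<|\,,\\
\E\,|\Theta(\U_>)\ra\la\Xi^<|=\hat Z\hat\sigma\,.
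\end{gather*}
Consequently,
\[ \E\,|\Xi^>\ra\la\Xi^<|-\hat Z\hat\sigma=\E\,|\Xi^>\ra\la\Xi^<-F(\U_<)|+\E\,|\Theta(\U_<)-\Theta(\U_>)\ra\la\Xi^<|\,. \]
By the Schwarz inequality, the right side has trace norm at most $\|\Phi\|_2(\delta_1+\delta_2)$. By~\eqref{sigma}, the first term on the left differs from $Z\sigma$ by at most $\delta_3$. Thus $\|Z\sigma-\hat Z\hat\sigma\|_1$ is bounded by the bracket in~\eqref{compare}. Taking the trace, so is $|Z-\hat Z|$. The identity
\[ Z\,(\sigma-\hat\sigma)=(Z\sigma-\hat Z\hat\sigma)+(\hat Z-Z)\,\hat\sigma \]
now gives~\eqref{compare}. For the last statement, let $P$ be the negative spectral projection of the symmetric operator $\sigma$. Then $-\tr(P\sigma)\leq\tr(P(\hat\sigma-\sigma))\leq\|\sigma-\hat\sigma\|_1$.
\end{proof}

\subsection{The Limit of Large Dimension}
As in~\cite[Section~3.3]{FKR}, we now fix a subspace $I\subset\H$ of dimension $q$ and let $N\to\infty$. We assume that $\T$, $\zeta$ and $\Phi$ are continuous functions, independent of $N$, of the compressions $A_<$ and $A_>$ of the unitary operators to $I$. We make use of the following fact~\cite[Theorem~4.2]{FKR}: for $N\geq2q$, the compression $A$ of a Haar unitary has a Lebesgue density proportional to $\det(1-A^*A)^{N-2q}$ on the set $\{A^*A<1\}$. Let $\mathfrak M$ be the set of maximizers of
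\[ g(A,A')=\alpha\,\T(A,A')+\log\det(1-A^*A)+\log\det(1-A'^*A')\,. \]
We describe the phase freedom by a closed subgroup $K\subset\mathrm U(I)\times\mathrm U(I)$, which acts by $kA=k_1Ak_2^{-1}$.

\begin{Thm}\label{thmlimit}
Assume that $\T(A,kA')=\T(A,A')$ for all $k\in K$, and that every element of $\mathfrak M$ has the form $(A,kA)$. Consider any subsequence along which the distribution of $A_<$ converges weakly to a measure $\mathfrak c$. Then $\mathfrak c$ is $K$-invariant and supported on $\{A\,|\,(A,A)\in\mathfrak M\}$, and for every continuous function $F$,
\begin{equation}\label{limF}
\E\,F(A_<,A_>)\longrightarrow\int d\mathfrak c(A)\fint_KF(A,kA)\,dk\,.
\end{equation}
Moreover, in the trace norm and as functionals on $\A$,
\begin{equation}\label{limsigma}
\hat Z\hat\sigma\longrightarrow\int|\Theta_\infty(A)\ra\la\Theta_\infty(A)|\;d\mathfrak c(A)\,,\qquad\Theta_\infty(A)=\fint_K\Xi(A,kA)\,dk\,.
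\end{equation}
\end{Thm}

\begin{proof}
The density of $(A_<,A_>)$ is proportional to $e^{(N-2q)g}\,e^{2q\alpha\T}$, and the last factor is bounded from above and below. The function $e^g$ is continuous on the compact set of pairs of contractions. Hence, outside a given neighborhood of $\mathfrak M$, we have $g\leq\max g-2\tau$ for some $\tau>0$, whereas $g>\max g-\tau$ on a non-empty open set. The probability of leaving the neighborhood is thus $O(e^{-N\tau})$. It follows that
\begin{equation}\label{conc}
\E\,F\to0\qquad\text{for every continuous $F$ which vanishes on $\mathfrak M$}\,.
\end{equation}
The action of $K$ lifts to $\G$ and preserves the Haar measure. Therefore $\E$ and $g$ are $K$-invariant in each argument. This gives the stated properties of $\mathfrak c$.

We set $F_K(A,A')=\fint_KF(A,kA')\,dk$. Then $\E F=\E F_K$, and $F_K(A,A')=F_K(A,A)$ on $\mathfrak M$. Thus~\eqref{limF} follows from~\eqref{conc}. Likewise, $\Theta(\U_<)=\E[\Xi_K(A_<,A_>)|\U_<]$. By Jensen's inequality and~\eqref{conc},
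\begin{equation}\label{limTheta}
\E\,\big\|\Theta(\U_<)-\Theta_\infty(A_<)\big\|_\D^2\leq\E\,\big\|\Xi_K(A_<,A_>)-\Xi_K(A_<,A_<)\big\|_\D^2\longrightarrow0\,.
\end{equation}
Since $\Theta_\infty$ is continuous with values in $\D$, this implies~\eqref{limsigma}.
\end{proof}

No non-degeneracy of the saddle points is needed here. Suppose in addition, as in~\cite{FKR}, that $\Xi(A,A')$ depends only on $A'$ for $(A,A')\in\mathfrak M$. Then~\eqref{limsigma} is the operator~\eqref{proposed}, with $a$ labelling the $K$-orbits and $\beta$ running over an orbit. Moreover, \eqref{conc} and~\eqref{limTheta} show that $\delta_1$ and $\delta_2$ tend to zero. If $\zeta$ is constant on each orbit, so does $\delta_3$. In this case $\sigma$ and $\hat\sigma$ have the same limit points, provided that $Z$ stays away from zero, and we recover the conclusion of~\cite[Theorem~6.8]{FKR}.

\section{Realization of General Entangled States}\label{secreal}
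By construction, $\hat\omega$ has exactly $f$ fermions. We now show that there is no other general restriction.

\begin{Thm}\label{thmreal}
Let $\alpha>0$, $d\geq1$, $D\geq f\geq1$ and $L\geq0$ be given. There are vacuum measures $\rho_\pm$ and spaces $\h$, $\K$, $\Hf$ of dimensions $d$, $D$, $f$, all independent of $N$, with the following properties. Here $\tilde\rho_-=\rho_-$, and $\tilde\rho_+$ has the same volume as $\rho_+$.
\begin{itemize}[leftmargin=2em]
\item[{\rm(i)}] For every unit vector $\Upsilon\in\Fock$ with $f$ fermions and at most $L$ bosons, there is a measure $\tilde\rho_+$ such that
\[ \lim_{N\to\infty}\hat\sigma=|\Upsilon\ra\la\Upsilon| \]
in the trace norm and as functionals on $\A$.
\item[{\rm(ii)}] For every family $(\Phi_\bn)$ of $f$-fermion vectors with $\|\Phi_0\|=1$ and $\Phi_\bn=0$ for $|\bn|>L$, there is a measure $\tilde\rho_+$ such that
\[ \lim_{N\to\infty}\omega\big(a^{\dagger\bm}a^\bn B\big)=\la\Phi_\bm|B\,\Phi_\bn\ra\,. \]
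\end{itemize}
\end{Thm}

All the measures are finitely supported on rank-one projections. By Lemma~\ref{lemmaext}, they are restrictions of critical measures, and the bosonic fields extend to linearized solutions. We first record two consequences.

\begin{Corollary}
Every density operator on the subspace with $f$ fermions and at most $L$ bosons is the restriction to $\A$ of a large-$N$ limit of $\hat\omega$, for a system with one additional bosonic mode.
\end{Corollary}
\begin{proof}
Given a spectral decomposition $\sum_jp_j|\Upsilon_j\ra\la\Upsilon_j|$, apply part~(i), with $d+1$ modes and a larger $L$, to the vector $\sum_j\sqrt{p_j}\;\Upsilon_j\otimes|j\ra$.
\end{proof}

\begin{Corollary}\label{corneg}
For every $\tau>0$ there are systems with
\[ \lim_{N\to\infty}\omega\big((a_1+a_1^\dagger)^2\big)=1-2\tau\,. \]
For $\tau>1/2$, the pre-state is thus positive neither for large $N$ nor in the limit.
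\end{Corollary}
\begin{proof}
In part~(ii), take $\Phi_{(2,0,\ldots,0)}=-\tau\Phi_0$ and $\Phi_\bn=0$ for all other $\bn\neq0$.
\end{proof}

In the systems constructed below, the ket insertions on $\mathfrak M$ do not depend on the bra. Hence $\delta_1,\delta_2\to0$, and the last corollary shows that $\delta_3$ cannot be omitted in~\eqref{compare}. The proof of Theorem~\ref{thmreal} occupies the rest of this section.

\subsection{Construction of the Vacuum}
Let $J$ be the set of pairs $j=(\bn,S)$ with $|\bn|\leq L$ and $S=\{\nu_1<\cdots<\nu_f\}\subset\{1,\ldots,D\}$. It labels the Fock basis vectors $|\bn\ra\otimes\phi_S$, where $\phi_S=\phi_{\nu_1}\wedge\cdots\wedge\phi_{\nu_f}$. We form a directed graph from the following disjoint pieces.
\begin{itemize}[leftmargin=2em]
\item[(a)] For each $j=(\bn,S)$, there is a cycle with $f+|\bn|$ edges (a loop if this number is one). Among them are $f$ {\em fermionic edges} $b_{j1},\ldots,b_{jf}$. The others are {\em bosonic edges}, of which $n_\mu$ carry the label $\mu$.
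\item[(b)] There are isolated vertices $(\ell,\nu,\epsilon)$ with $1\leq\ell\leq f$, $1\leq\nu\leq D$ and $\epsilon\in\{\pm1,\pm i\}$.
\end{itemize}
We number the vertices by $1,\ldots,m$ and write an edge as $b=(k,l)$, with head $k$ and tail $l$.

Let $I$ have the orthonormal basis $u_0,\ldots,u_m$. We choose positive weights $r_0,\ldots,r_m$ which are pairwise distinct and satisfy $\alpha r_0^2\leq1$ and $\alpha r_k^2\geq6$ for $k\geq1$. We set
\[ \rho_-=\tilde\rho_-=\sum_{k=1}^mr_k\,\delta_{\pi_{u_k}}\,,\qquad\rho_+=r_0\,\delta_{\pi_{u_0}}\,. \]
A measure $\tilde\rho_+$ is called {\em admissible} if it has volume $r_0$ and is supported on finitely many projections $\pi_v$ with $v\in I$ and $v_0\neq0$, where $v_k=\la u_k|v\ra$. The last condition makes the supports of $\tilde\rho_+$ and $\tilde\rho_-$ disjoint.

All fields are chosen to vanish at $\pi_{u_0}$. The variation $\bv_\mu$ is defined by $\eta=u_k/2$ at the point $\pi_{u_l}$ for every bosonic edge $(k,l)$ with label $\mu$, and by $\eta=0$ elsewhere. The variation $\bv'_\mu$ is obtained by replacing $\eta$ with $i\eta$. The fields $z_\mu=\bv_\mu+i\bv'_\mu$ are taken as an orthonormal basis of $\h$. Since bosonic edges are never loops, these variations preserve the trace.

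Let $X_\ell$ consist of the heads of the edges $b_{j\ell}$ with $j\in J$ and of the isolated vertices $(\ell,\nu,\epsilon)$. These sets are disjoint, so that the vectors $e_\ell=|X_\ell|^{-1/2}\sum_{k\in X_\ell}u_k$ are orthonormal. They span $\Hf$. Finally, $\phi\in\K=\C^D$ is regarded as the wave function $\phi(\pi_{u_l})=\la w_l|\phi\ra$, where
\[ w_l=\begin{cases}\phi_{\nu_\ell(j)}&\text{if $l$ is the tail of $b_{j\ell}$}\,,\\ \epsilon\,\phi_\nu&\text{if $l=(\ell,\nu,\epsilon)$}\,,\\ 0&\text{otherwise}\,.\end{cases} \]

\subsection{The Saddle Points}
Let $K$ be the group of diagonal unitary matrices, acting by multiplication from the right. Since all vacuum points are coordinate projections, $\T$ is $K$-invariant in each argument. The next lemma is a variant of~\cite[Lemma~5.7]{FKR} for the full double integral defining $\T$.

\begin{Lemma}\label{lemmamax}
There are $p_1,\ldots,p_m\in(0,1)$ such that, for every admissible $\tilde\rho_+$,
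\[ \mathfrak M=KA_0\times KA_0\qquad\text{with}\qquad A_0=\diag\big(0,\sqrt{p_1},\ldots,\sqrt{p_m}\big)\,. \]
\end{Lemma}
\begin{proof}
We have
\[ \T(A,A')=\sum_{k,l=1}^mr_kr_l\,|A_{kl}|^2|A'_{kl}|^2+r_0\int|\la v|Au_0\ra|^2\,|\la v|A'u_0\ra|^2\,d\tilde\rho_+(\pi_v)\,. \]
Hence $2g(A,A')\leq g(A,A)+g(A',A')$, with equality if $A'\in KA$. It therefore suffices to show that the maximizers of $g(A,A)$ form the orbit $KA_0$.

Let $s_k$ and $s_k'$ be the squared norms of the $k$-th row and column of $A$. Hadamard's inequality, applied to $1-AA^*$ and to $1-A^*A$, gives
\[ 2\log\det(1-A^*A)\leq\sum_{k=0}^m\big(\log(1-s_k)+\log(1-s_k')\big)\,. \]
Moreover,
\begin{equation}\label{amgm}
\sum_{k,l=1}^mr_kr_l\,|A_{kl}|^4\leq\frac12\sum_{k,l=1}^m(r_k^2+r_l^2)\,|A_{kl}|^4\leq\frac12\sum_{k=1}^mr_k^2\,\big(s_k^2+s_k'^2\big)\,,
\end{equation}
and the last term of $\T(A,A)$ is at most $r_0^2\,s_0'^2$. With $h_k(p)=\alpha r_k^2\,p^2+2\log(1-p)$, we obtain
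\[ g(A,A)\leq\frac12\sum_{k=1}^m\big(h_k(s_k)+h_k(s_k')\big)+\log(1-s_0)+\big(s_0'^2+\log(1-s_0')\big)\,. \]
The last two terms are non-positive and vanish only for $s_0=s_0'=0$. The critical points of $h_k$ are the two roots of $\alpha r_k^2\,p(1-p)=1$. Since $h_k(1/2)\geq3/2-2\log2>0=h_k(0)$, the larger root $p_k$ is the unique maximizer of $h_k$ on $[0,1)$. Thus $g(A,A)\leq\sum_kh_k(p_k)=g(A_0,A_0)$.

Equality requires $s_0=s_0'=0$ and $s_k=p_k$. As the weights are distinct, equality in~\eqref{amgm} also forces $A$ to be diagonal. Hence $A\in KA_0$.
\end{proof}

\subsection{Prescribing the Insertions}
On $\mathfrak M$, let $\theta_k$ be the phase of the $k$-th diagonal entry of $A_>$. For $k,l\geq1$ we put
\[ M_{kl}=-c\,r_l\,p_l^{3/2}\,p_k^{1/2}\int|v_l|^2\,v_l\,\overline{v_k}\;d\tilde\rho_+(\pi_v)\,,\qquad\chi_{(k,l)}=e^{i(\theta_k-\theta_l)}\,. \]
Consider a variation with $\eta=\sum_k\eta_{kl}u_k$ at $\pi_{u_l}$. By~\eqref{rankone},
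\[ D^>\gamma=2\re\sum_{k,l}\eta_{kl}\,M_{kl}\,\chi_{(k,l)}\qquad\text{on }\mathfrak M\,. \]
In particular, the phases of $A_<$ drop out. Using $\overline{z}_\mu=\bv_\mu-i\bv'_\mu$, we find
\begin{equation}\label{ins}
\zeta_\mu=\sum_{b\text{ with label }\mu}M_b\,\chi_b\,,\qquad|X_\ell|^{1/2}\,\psi_\ell=\psi_\ell^0+\sum_{k\in X_\ell}\,\sum_{l\neq k}M_{kl}\,\chi_{(k,l)}\,w_l\,,
\end{equation}
where $\psi^0_\ell=\sum_{k\in X_\ell}M_{kk}\,w_k$.

\begin{Lemma}\label{lemmadata}
As $\tilde\rho_+$ runs over the admissible measures, the data $\big((M_{kl})_{k\neq l},(\psi^0_\ell)_\ell\big)$ cover a neighborhood of zero in $\C^{m(m-1)}\oplus\K^f$.
\end{Lemma}
\begin{proof}
We first disregard the volume. Let $k\neq l$ and $\lambda\in\C$, and place the mass $(2+|\lambda|^2)^2$ at the projection onto $u_0+u_l+\lambda u_k$. The integrals in $M_{kl}$ and $M_{lk}$ are then $\overline\lambda$ and $|\lambda|^2\lambda$, and all other off-diagonal entries vanish. Adding eight times this measure to the measure for $-2\lambda$ gives the values $6\overline\lambda$ and $0$. Hence all off-diagonal entries can be prescribed independently.

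Next, let $k=(\ell,\nu,\epsilon)$ be an isolated vertex. A mass at the projection onto $u_0+u_k$ changes only $\psi_\ell^0$, by an arbitrary negative multiple of $\epsilon\phi_\nu$. Thus the vectors $\psi^0_\ell$ can be prescribed as well.

Rescaling the measure, we see that the set of admissible data contains a positive multiple of every vector. This set is convex, and it contains zero (take $\tilde\rho_+=\rho_+$). In finite dimensions, it is therefore a neighborhood of zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmreal}]
Let $\delta>0$ be small. By Lemma~\ref{lemmadata} and~\eqref{ins}, for any complex numbers $t_j$ with $|t_j|\leq1$ there is an admissible measure for which, on $\mathfrak M$,
\begin{gather*}
\zeta_\mu=\delta\sum_{b\text{ with label }\mu}\chi_b\,,\qquad\quad|X_1|^{1/2}\,\psi_1=\delta\sum_{j\in J}t_j\,\chi_{b_{j1}}\,\phi_{\nu_1(j)}\,,\\
|X_\ell|^{1/2}\,\psi_\ell=\delta\sum_{j\in J}\chi_{b_{j\ell}}\,\phi_{\nu_\ell(j)}\qquad(\ell\geq2)\,.
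\end{gather*}
Here the off-diagonal entries $M_{kl}$ are set to zero unless $(k,l)$ is an edge, and the contribution of the loops, if there are any, is supplied by $\psi_1^0$.

Under the Haar measure of $K$, the family $(\chi_b)$ is uniformly distributed on the group of all phases whose product around each cycle is one. We claim that, for any continuous function $F$,
\begin{equation}\label{select}
\fint_KF(|\zeta|)\,\zeta^\bm\,\Phi=C\sum_{j=(\bm,S)\in J}t_j\,\beta_j(F)\,\phi_S\,,\qquad\beta_j(F)=\fint_KF(|\zeta|)\,\zeta^\bm\prod_{\ell=1}^f\chi_{b_{j\ell}}\,,
\end{equation}
where $C=\delta^f\prod_\ell|X_\ell|^{-1/2}$. To see this, we multiply out $\Phi=\psi_1\wedge\cdots\wedge\psi_f$ and consider the term in which $\psi_\ell$ contributes the cycle $j_\ell$. Suppose that $j_\ell\neq j_1$ for some $\ell$. We multiply $\chi_{b_{j_11}}$ by $e^{i\tau}$ and $\chi_{b_{j_1\ell}}$ by $e^{-i\tau}$. This preserves both the distribution and $\zeta$, but multiplies the term by $e^{i\tau}$. Its mean is therefore zero.

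It remains to consider the terms with $j_1=\cdots=j_f=(\bn,S)$. We multiply all $\chi_b$ with label $\mu$ by $e^{i\tau}$, and compensate in every cycle on its first fermionic edge. This preserves $|\zeta|$ and multiplies the term by $e^{i(m_\mu-n_\mu)\tau}$. Hence only $\bn=\bm$ contributes, proving~\eqref{select}.

A monomial in the $\chi_b$ has mean one if, in each cycle, all edges occur equally often, and mean zero otherwise. Every cycle contains a fermionic edge. Thus the monomials contributing to $\beta_j(1)$ are those which use each bosonic edge of the cycle $j=(\bn,S)$ exactly once. There are $\bn!$ of them. Consequently,
\[ \beta_j(1)=\delta^{|\bn|}\,\bn!\,,\qquad\beta_j(F_0)=\delta^{|\bn|}\,\big(\bn!+O(\delta^2)\big)\quad\text{for}\quad F_0(s)=e^{-s^2/2}\,. \]
These numbers do not depend on the $t_j$. We fix $\delta$ so small that none of them vanishes.

By Lemma~\ref{lemmamax}, Theorem~\ref{thmlimit} applies. The only possible limit $\mathfrak c$ is the invariant measure on $KA_0$, so that the whole sequence converges. On this orbit, \eqref{select} gives
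\[ \Theta_\infty=C\sum_{j=(\bn,S)\in J}\frac{t_j\,\beta_j(F_0)}{\sqrt{\bn!}}\;|\bn\ra\otimes\phi_S\,. \]
We can choose the $t_j$ such that this is a non-zero multiple of $\Upsilon$. Then~(i) follows from~\eqref{limsigma}.

Finally, \eqref{limF} shows that in the limit the phases of bra and ket are independent and uniform. Therefore
\[ Z\,\omega\big(a^{\dagger\bm}a^\bn B\big)\longrightarrow\Big\la\fint_K\zeta^\bm\Phi\;\Big|\;B\fint_K\zeta^\bn\Phi\Big\ra\,. \]
By~\eqref{select} with $F=1$, we can choose the $t_j$ such that the vectors $\fint_K\zeta^\bn\Phi$ are a common non-zero multiple of the $\Phi_\bn$. Dividing by $Z$ proves~(ii).
\end{proof}

\appendix
\section{Extension to Critical Measures}\label{appA}
Let $\Proj$ be the manifold of rank-one projections on $\H$, with its normalized invariant measure $\mu_\Proj$. At a point of $\Proj$, the trace-preserving variations of the wave evaluation operator give precisely the tangent vectors of $\Proj$. We use these as test directions. The restricted Euler-Lagrange equations and the linearized field equations~\cite[Section~2.1]{FKR} then follow, respectively, from the identities
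\begin{equation}\label{EL}
\int\L(x,y)\,d\rho(y)=\text{const}\,,\qquad\int\big(D_{1,\bv}+D_{2,\bv}\big)\L(x,y)\,d\rho(y)=0
\end{equation}
for all $x\in\Proj$. The construction below is based on the familiar fact that projective $2$-designs minimize the potential $(\tr xy)^2$; see~\cite{Welch}.

\begin{Lemma}\label{lemmaext}
Let $\rho_0$ be a finite positive measure on a finite set $V\subset\Proj$. For every sufficiently large $C$ there is a measure $\rho$ on $\Proj$ of volume $C$ with $\rho|_V=\rho_0$ which satisfies the first equation in~\eqref{EL}. Any tangent vectors at the points of $V$ extend to a smooth vector field $\bv$ on $\Proj$ which satisfies the second equation.
\end{Lemma}
\begin{proof}
Let $\mathscr Q$ be the finite-dimensional space of real polynomial functions on $\Proj$ of degree at most two in the matrix entries. There is $p\in\mathscr Q$ with $\int h\,d\rho_0=\int hp\,d\mu_\Proj$ for all $h\in\mathscr Q$. For $C>\max p$ we put
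\[ \rho=\rho_0+(C-p)\,\mu_\Proj\,. \]
Then $\rho|_V=\rho_0$, and $\int h\,d\rho=C\int h\,d\mu_\Proj$ for $h\in\mathscr Q$. The function $\L(x,\cdot)=c\,(\tr x\,\cdot)^2$ lies in $\mathscr Q$. Hence the first equation follows from unitary invariance.

For the second equation it now suffices to arrange that $\int D_\bv h\,d\rho=0$ for all $h\in\mathscr Q$. The map which sends $\bv$ to this functional, restricted to the vector fields vanishing on $V$, is onto the dual of $\mathscr Q/\R$. Indeed, suppose that $h$ is annihilated by all these functionals. Take $\bv=\chi\nabla h$, where $\chi\geq0$ is smooth and vanishes exactly on $V$. Then $\nabla h=0$, so that $h$ is constant. Thus any smooth extension of the given tangent vectors can be corrected by a vector field which vanishes on $V$.
\end{proof}

Applying this lemma to $\rho_-+\rho_+$ and to $\tilde\rho_-+\tilde\rho_+$ with the same $C$, we obtain, for every $N\geq\dim I$, critical measures of equal volume whose restrictions are the measures of Section~\ref{secreal}.

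\end{document}
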